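\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\bH{\mathbb H}
\def\sB{\mathcal B}\def\sC{\mathcal C}\def\sE{\mathcal E}\def\sF{\mathcal F}
\def\sH{\mathcal H}\def\sN{\mathcal N}
\def\ub{\overline\beta}\def\eps{\varepsilon}\def\wt{\widetilde}\def\1{\mathbf 1}

\begin{document}
\title[A sharp boundary Harnack principle]{A sharp boundary Harnack principle for Markov processes with jump kernels blowing up at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetric jump processes in an open set $D\subset\R^d$ whose jump kernels blow up at $\partial D$, killed by a potential of at most critical order. For measurable coefficients, and for a class of sets that contains all bounded Lipschitz sets, we give a necessary and sufficient condition for the scale invariant boundary Harnack principle. When the principle holds, quotients of harmonic functions are H\"older continuous up to the boundary. In $C^1$ sets we find the exact value of the killing coefficient at which it breaks down. Below that value, and under Dini assumptions, $f/\delta_D^p$ has a positive continuous extension to the boundary. The Dini condition cannot be relaxed.
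\end{abstract}
\maketitle

\section{Introduction and main results}

The boundary Harnack principle (BHP) for the fractional Laplacian was proved by Bogdan \cite{B97} in Lipschitz domains and was extended to arbitrary open sets in \cite{SW,BKK}. Censored stable processes were treated in \cite{BBC}. Cao and Chen \cite{CC} obtained a uniform BHP for operators with measurable coefficients, assuming uniform bounds on the tails of the jump measure.

Such bounds fail for the nonlocal Neumann problem \cite{DRV,Ab,AFR} and for traces of stable processes, because the jump kernels blow up at the boundary. For kernels of this kind, the BHP in the half-space is due to Kim, Song and Vondra\v cek \cite{KSV25}, and heat kernel estimates for the conservative process are in \cite{CKSV25}. The strongest BHP we know is \cite[Theorem 1.2]{CKSVa}, by Cho, Kim, Song and Vondra\v cek. It gives the decay rate $\delta_D^p$ under the following hypotheses:
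\begin{itemize}
\item $D$ is $C^{1,\eta}$ and $\partial D$ has Assouad dimension $d-1$;
\item if $\alpha\ge1$, the coefficient is H\"older continuous on the diagonal (condition (B1) there);
\item the coefficient and the potential approach a half-space model at a H\"older rate;
\item the killing coefficient $\kappa_0$ is smaller than a certain number $\kappa_*\in(0,\infty]$.
\end{itemize}
The Dirichlet heat kernel estimates of \cite{CKSVb} rest on the same hypotheses.

In this paper we determine what is really needed. The BHP itself requires no smoothness of the set or of the coefficient. The explicit rate does not require (B1), and Dini continuity is enough for it. The restriction $\kappa_0<\kappa_*$ turns out to be necessary.

\medskip
Let $d\ge1$ and $\alpha\in(0,2)$, and let $D$ be a nonempty proper open subset of $\R^d$. Write $\delta(x)=\operatorname{dist}(x,D^c)$ and $B_D(x,r)=D\cap B(x,r)$. Let $\Phi:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing with $\Phi(0)=1$. Its upper Matuszewska index $\ub$ is the infimum of the $\beta\ge0$ for which $\Phi(t)/\Phi(s)\le C(t/s)^\beta$ for all $0<s\le t$. The following two assumptions are in force throughout.

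\medskip\noindent{\bf (A)} $J(x,y)=\sB(x,y)|x-y|^{-d-\alpha}$, where $\sB$ is a symmetric Borel function on $D\times D$, and $\kappa$ is a Borel function on $D$. For some $A_0\in(0,\infty]$,
\[
\sB(x,y)\asymp\Phi\Big(\frac{(|x-y|\wedge A_0)^2}{(\delta(x)\wedge A_0)(\delta(y)\wedge A_0)}\Big),\qquad 0\le\kappa\le C(\delta\wedge1)^{-\alpha}.
\]

\noindent{\bf (D)} There are $c,C>0$ and $\gamma\in(\ub,\alpha\wedge d)$ such that, for $x\in\overline D$ and $r\le1$:
\begin{itemize}
\item[(D1)] $B_D(x,r)$ contains a ball of radius $cr$;
\item[(D2)] $\int_{B_D(x,r)}\delta(y)^{-\gamma}dy\le Cr^{d-\gamma}$;
\item[(D3)] $\int_{D\setminus B(x,1)}\Phi\big((|x-y|\wedge A_0)^2/(\delta(y)\wedge A_0)\big)|x-y|^{-d-\alpha}dy\le C$.
\end{itemize}

\medskip
If $\ub<1\wedge\alpha$, every Lipschitz open set satisfies (D1) and (D2). It also satisfies (D3) if it is bounded, if $A_0<\infty$, if $2\ub<\alpha$, or if $\partial D$ has Assouad dimension $d-1$. For the last case see \cite[Lemma 2.2(ii)]{CKSVa}.

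Let $X$ be the Hunt process on $D$ associated with the closure $(\sE,\sF)$ in $L^2(D)$ of
\[
\sE(u,v)=\frac12\iint_{D\times D}(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy+\int_D\kappa uv\,dx,\qquad u,v\in{\rm Lip}_c(D).
\]
Its lifetime is $\zeta$, and all functions vanish at the cemetery. We shall see that $X$ has a transition density when it starts outside a properly exceptional set $\sN$. Points of $\sN$ are ignored in all statements. In the setting of \cite{CKSVa} one can take $\sN=\emptyset$. Put $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and $\tau(x,r)=\tau_{B_D(x,r)}$.

For $x_0\in\overline D$, let $\sH(x_0,r)$ be the class of Borel functions $f:D\to[0,\infty)$ such that
\[
f(x)=\E_xf(X_{\tau(x_0,s)})\qquad\text{for all }s<r\text{ and }x\in B_D(x_0,s).
\]
It contains all nonnegative functions that are harmonic in $B_D(x_0,r)$ and vanish continuously on $\partial D\cap B(x_0,r)$; see Lemma \ref{l:class}. We say that \emph{the BHP holds} if there is $C$ such that, for all $Q\in\partial D$ and $r\le1$,
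\[
f(x)g(y)\le Cf(y)g(x),\qquad f,g\in\sH(Q,r),\quad x,y\in B_D(Q,r/2).
\]
The \emph{decay index} $p_*$ is the infimum of all $q>0$ for which there is $c>0$ with
\[
\E_x\tau(x,r)\ge c\,\delta(x)^qr^{\alpha-q}\qquad\text{whenever }\delta(x)\le r\le1 .
\]

\begin{thm}\label{t:1}
The BHP holds if and only if $p_*<\alpha-\ub$. In that case there are $C,\lambda>0$ such that, for $Q\in\partial D$, $r\le1$, and $f,g\in\sH(Q,r)$ with $g\not\equiv0$ on $B_D(Q,r/2)$,
\begin{equation}\label{e:holder}
\Big|\frac{f(x)}{g(x)}-\frac{f(y)}{g(y)}\Big|\le C\Big(\frac{|x-y|}r\Big)^\lambda\frac{f(x)}{g(x)},\qquad x,y\in B_D(Q,r/2).
\end{equation}
\end{thm}

\begin{cor}\label{c:1}
If $\int_1^\infty\Phi(t)t^{-1-\ub}dt=\infty$, then the BHP holds for all $\sB$ and $\kappa$ allowed by {\bf (A)}. If the integral is finite, then the BHP fails for $\kappa=M(\delta\wedge1)^{-\alpha}$ with $M$ large, even among continuously vanishing functions.
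\end{cor}

The first case includes the logarithmic weight of the Neumann problem and the power weight of the trace process. The second includes $\Phi(t)=1+t^\beta/\log^2(e^{2/\beta}+t)$ with $0<\beta<1\wedge\alpha$.

\medskip
We turn to explicit rates, for which we assume $\ub<1\wedge\alpha$. A \emph{modulus} is a nondecreasing function $\omega\ge0$ with $\omega(0+)=0$. It is \emph{Dini} if $\int_0^1\omega(t)\,dt/t<\infty$. The set $D$ is $C^{1,\omega}$ if there is $\widehat R\in(0,1]$ with the following property. For each $Q\in\partial D$ there are orthonormal coordinates $y=(\wt y,y_d)$ centered at $Q$ in which
\[
B_D(Q,\widehat R)=\{|y|<\widehat R,\ y_d>\Psi(\wt y)\}.
\]
Here $\Psi(0)=|\nabla\Psi(0)|=0$, and $\nabla\Psi$ has modulus of continuity $\omega$ on $\R^{d-1}$. If $d=1$, we read $\Psi=0$.

Let $\bH=\{y_d>0\}$. Fix a Borel function $F$ such that $\sB_\bH(z,y)=F((y-z)/z_d)$ is symmetric on $\bH\times\bH$ and comparable to $\Phi(|z-y|^2/(z_dy_d))$. For $(\alpha-1)_+\le q<\alpha-\ub$ set
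\begin{equation}\label{e:Cq}
\sC(q)=\int_{\R^{d-1}}\int_0^1\frac{(s^q-1)(1-s^{\alpha-1-q})}{(1-s)^{1+\alpha}}\,\frac{F((s-1)(\wt u,1))}{(|\wt u|^2+1)^{(d+\alpha)/2}}\,ds\,d\wt u,
\end{equation}
with no outer integral if $d=1$. By \cite[Lemma 3.3]{CKSVa}, $\sC$ is finite, continuous and strictly increasing, and it vanishes at $(\alpha-1)_+$. Put $\kappa_*=\lim_{q\uparrow\alpha-\ub}\sC(q)$.

Let $\kappa_0\in[0,\infty)$, with $\kappa_0>0$ if $\alpha\le1$. We consider two alternative settings. In both, $a$ is a function bounded between two positive constants, and the inequalities are required for each $Q\in\partial D$ in the coordinates above.

\medskip\noindent{\bf (S1)} $D$ is $C^{1,\eta}$, and there are $\nu\in(0,\eta)$ and $R,\eta_1,\eta_2>0$ with the following properties. For distinct $z,y\in D$ in $E^Q=\{|\wt y|<R/4,\ 4R^{-\nu}|\wt y|^{1+\nu}<y_d<R/2\}$,
\[
|\sB(z,y)-a(z)\sB_\bH(z,y)|\le C(l_+/l_-)^{\eta_1}l_+^{\eta_2},
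\]
where $l_+$ and $l_-$ are the largest and the smallest of $|z-y|,\delta(z),\delta(y)$. Moreover $|\kappa\delta^\alpha-\kappa_0a|\le C\delta^{\eta_2}$ on $\{\delta<1\}$.

\medskip\noindent{\bf (S2)} $D$ is $C^{1,\omega}$ for a bounded modulus $\omega$. With $Ty=(\wt y,y_d-\Psi(\wt y))$, for $z,y\in B_D(Q,\widehat R)$,
\[
|\sB(z,y)-a(Q)\sB_\bH(Tz,Ty)|\le\omega(|z|+|y|)\sB(z,y),\qquad|\kappa(z)\delta(z)^\alpha-\kappa_0a(Q)|\le\omega(|z|).
\]

\medskip
By \cite[Lemma 3.2]{CKSVa}, conditions (B2) and (K) of that paper imply (S1) with $a(z)=\sB(z,z)$.

\begin{thm}\label{t:2}
Assume {\rm (S1)} or {\rm (S2)}.

\noindent{\rm (i)} The BHP holds if and only if $\kappa_0<\kappa_*$. For $\kappa_0\ge\kappa_*$ it fails even among continuously vanishing functions.

\noindent{\rm (ii)} Let $\kappa_0<\kappa_*$ and define $p$ by $\sC(p)=\kappa_0$. In case {\rm (S2)} assume that $\omega$ is Dini. There is a bounded modulus $\omega_*$ such that, for $Q\in\partial D$, $r\le1$ and $f\in\sH(Q,r)$,
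\begin{equation}\label{e:rate}
\Big|\frac{f(x)}{\delta(x)^p}-\frac{f(y)}{\delta(y)^p}\Big|\le\omega_*\Big(\frac{|x-y|}r\Big)\frac{f(x)}{\delta(x)^p},\qquad x,y\in B_D(Q,r/2).
\end{equation}
Thus, unless $f$ vanishes on $B_D(Q,r/2)$, the quotient $f/\delta^p$ is comparable to a constant there and extends continuously to the boundary. In case {\rm (S1)}, $\omega_*(s)\le Cs^\lambda$ for some $\lambda>0$.

\noindent{\rm (iii)} For every $F$, every $\kappa_0<\kappa_*$ and every bounded non-Dini modulus $\omega$, there is a process satisfying {\rm (S2)} for which $f(x)/\delta(x)^p\le Cf(y)/\delta(y)^p$ does not hold uniformly in $Q$, $r$ and continuously vanishing $f\in\sH(Q,r)$.
\end{thm}

Part (ii) contains \cite[Theorem 1.2]{CKSVa}. The example in (iii) perturbs the potential. For stable and stable-like operators without blow-up, the role of $C^{1,\rm Dini}$ boundaries is studied in \cite{Gr,CS1,CS2,GR}. Failure of the BHP was known for kernels that \emph{decay} at the boundary \cite{KSV24}. For $\kappa_0\ge\kappa_*$ we obtain Carleson's estimate and the bounds of Corollary \ref{c:two}, but we do not compute the decay rates of individual harmonic functions.

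\medskip
In Section \ref{s:est} we estimate exit times by the iterations of De Giorgi and Stampacchia. Section \ref{s:box} contains Carleson's estimate and an exit probability bound. The latter follows the box method of Bass and Burdzy \cite{BB}, as adapted to jump processes in \cite{CC} and \cite{CKSVa}. Theorem \ref{t:1} is proved in Section \ref{s:bhp}, with \eqref{e:holder} obtained by an oscillation argument in the spirit of \cite{B97}. Section \ref{s:chain} introduces a chain of exits from interior balls and proves Corollary \ref{c:1}. In Section \ref{s:bar} we test powers of $\delta$ against this chain instead of the pointwise generator, which is what removes (B1). Sections \ref{s:rate} and \ref{s:app} contain the proof of Theorem \ref{t:2} and applications.

The constants $c,C$ may depend on the data and on auxiliary exponents, but not on points, radii or harmonic functions. We write $\sE(v)=\sE(v,v)$. The symbols $\sF_U$ and $G_U$ denote the form domain and the Green operator of $X$ killed upon leaving $U$.

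\section{Estimates of the jump kernel and of exit times}\label{s:est}

By (D1) there is $\theta\in(0,1/16]$ such that, for $x\in\overline D$ and $r\le1$, we can fix a point $A_r(x)$ with
\[
B(A_r(x),4\theta r)\subset B_D(x,r)\setminus B(x,4\theta r).
\]
Put $S_r(x)=B(A_r(x),\theta r)$ and $S'_r(x)=B(A_r(x),2\theta r)$. For an arbitrary $\beta\in(\ub,\gamma)$ and $r\le\theta$ define
\[
m(x,r)=r^{-\alpha}\E_x\tau(x,r),\qquad\Theta(x,r)=r^{-\alpha}\E_x\int_0^{\tau(x,r)}w_r(X_t)\,dt,
\]
where $w_r=(1\vee r/\delta)^\beta$ for any $r>0$. Note that $J(z,y)\ge c|z-y|^{-d-\alpha}$. For $|z-y|\le4$, the truncation by $A_0$ in {\bf (A)} only affects constants.

\begin{lemma}\label{l:J}
For $0<s\le r\le1$, $x\in\overline D$ and $z,z',y\in D$,
\begin{gather}
\int_{B_D(x,s)}w_r\,dy\le Cs^{d-\beta}r^\beta,\label{e:w}\\
\int_D\Big(1\wedge\frac{|z-y|^2}{r^2}\Big)J(z,y)\,dy\le Cr^{-\alpha}w_r(z),\label{e:tail}\\
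J(z,y)\le C\Big(1\vee\frac{|z'-y|}{|z-y|}\Big)^{d+\alpha}\Big(1\vee\frac{\delta(z')}{\delta(z)}\Big)^\beta J(z',y).\label{e:comp}
\end{gather}
\end{lemma}
\begin{proof}
The first bound follows from (D2), since $w_r\le(r/s)^\beta(1+(s/\delta)^\gamma)$.

On the annulus $\rho/2\le|y-z|<\rho\le1$ we have $\sB(z,y)\le Cw_\rho(z)w_\rho(y)$. Its $J(z,\cdot)$-mass is therefore at most $C\rho^{-\alpha}w_\rho(z)$. By (D3), the mass of $\{|y-z|\ge1\}$ is at most $Cw_1(z)$. Summing over dyadic $\rho$, with $w_\rho\le(1\vee\rho/r)^\beta w_r$ and $\beta<\alpha<2$, gives \eqref{e:tail}.

Finally, the upper scaling of $\Phi$ bounds $\sB(z,y)/\sB(z',y)$ by
\[
C(1\vee|z-y|/|z'-y|)^{2\beta}(1\vee\delta(z')/\delta(z))^\beta.
\]
Since $2\beta<d+\alpha$, this gives \eqref{e:comp}.
\end{proof}

Comparing $v$ with its averages over the sets $B_D(\cdot,s)$, we get from (D1) the Nash inequality $\|v\|_2^2\le Cs^\alpha\sE(v)+Cs^{-d}\|v\|_1^2$ for $s\le1$. By \cite{CKS} and \cite[Theorem 3.1]{BBCK}, outside a properly exceptional set $X$ has a transition density with
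\begin{equation}\label{e:nash}
p(t,x,y)\le Ct^{-d/\alpha},\qquad t\le1.
\end{equation}
Hence a.e.\ bounds for finely continuous functions on open sets hold everywhere. We use the L\'evy system in the form
\begin{equation}\label{e:LS}
\E_xf(X_{\tau_U})=\E_x\int_0^{\tau_U}\!\int_Df(y)J(X_t,y)\,dy\,dt,\qquad x\in U,
\end{equation}
for $f\ge0$ vanishing near $\overline U$. In particular,
\begin{equation}\label{e:lift}
\P_x\big(X_{\tau(x,s)}\in S_{s/\theta}(x)\big)\ge c\,m(x,s),\qquad s\le\theta.
\end{equation}

\begin{lemma}\label{l:sob}
Let $x\in\overline D$, $r\le\theta$, $U=B_D(x,r)$ and $d\mu=r^{-d}w_r\1_U\,dy$.

\noindent{\rm (i)} For some $b>2$ independent of $x$ and $r$, $\|v\|_{L^b(\mu)}^2\le Cr^{\alpha-d}\sE(v)$ for all $v\in\sF_U$.

\noindent{\rm (ii)} Let $W\subset U$ be open and $u\in\sF_W$. If $|\sE(u,v)|\le K\big(r^{d-\alpha}\sE(v)\mu(v\ne0)\big)^{1/2}$ for all $v\in\sF_W$, then $|u|\le CK$ a.e.
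\end{lemma}
\begin{proof}
(i) Put $I=r^{\alpha-d}\sE(v)$ and $\Gamma(z)=\int(v(z)-v(y))^2J(z,y)\,dy$. Let $v_j(y)$ be the average of $v$ over $B_D(y,2^{-j}r)$. By (D1),
\[
|v_{j+1}(y)-v_j(y)|^2\le C(2^{-j}r)^{\alpha-d}\int_{B_D(y,2^{-j}r)}\Gamma .
\]
Thus $\|v_{j+1}-v_j\|_\infty^2\le C2^{j(d-\alpha)}I$. By \eqref{e:w} we also have $\|v_{j+1}-v_j\|_{L^2(\mu)}^2\le C2^{-j(\alpha-\beta)}I$. By interpolation, the $L^b(\mu)$ norms of these differences have sum at most $CI^{1/2}$ when $b$ is close to $2$. Since $v=0$ on $S_{r/\theta}(x)$, we have $\|v\|_2^2\le Cr^\alpha\sE(v)$, so $|v_0|^2\le CI$. As $v_j\to v$ a.e., (i) follows.

(ii) For $k\ge0$ and $v=(u-k)_+$ we have $\sE(v)\le\sE(u,v)$. So (i) gives
\[
(l-k)^2\mu(u>l)^{2/b}\le CK^2\mu(u>k),\qquad l>k.
\]
Since $b>2$ and $\mu(U)\le C$, Stampacchia's lemma \cite[Lemma II.B.1]{KS} gives $u\le CK$. The same argument applies to $-u$.
\end{proof}

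\begin{prop}\label{p:exit}
Let $r\le\theta$.

\noindent{\rm (i)} $\E_y\int_0^{\tau(x,r)}w_r(X_t)\,dt\le Cr^\alpha$ for $x\in\overline D$ and $y\in D$. In particular $m\le\Theta\le C$.

\noindent{\rm (ii)} For each $\eps>0$ there is $c_\eps\in(0,1)$ with $\P_x(\tau(x,r)\le c_\eps r^\alpha,\ X_{\tau(x,r)}\in D)\le\eps$ for $x\in D$.

\noindent{\rm (iii)} $m(x,r)\ge c(1\wedge\delta(x)/r)^\alpha$ for $x\in D$.

\noindent The constants in {\rm (i)} and {\rm (ii)} do not depend on $\kappa$.
\end{prop}
\begin{proof}
Let $U$ and $\mu$ be as in Lemma \ref{l:sob}.

(i) By Lemma \ref{l:sob}(i), $u=r^{-\alpha}G_Uw_r$ belongs to $\sF_U$ and $\sE(u,v)=r^{d-\alpha}\int v\,d\mu$ for $v\in\sF_U$. By the Cauchy--Schwarz inequality, Lemma \ref{l:sob}(ii) applies with $K=C$.

(ii) Let $K\subset D\setminus U$ be compact, with hitting time $\sigma_K$, and put $u=\E_\cdot e^{-\lambda\sigma_K}$. With $\sE_\lambda=\sE+\lambda\langle\cdot,\cdot\rangle$, we have $u\in\sF$, $0\le u\le1$, and $\sE_\lambda(u,\cdot)=0$ on $\sF_U$; see \cite[Chapter 4]{FOT}. Let $v=(u-k)_+$ with $k\ge0$. Let $0\le\chi\le1$ have compact support in $B(x,r)$ and Lipschitz constant $L/r$, where $L\ge1$. Then $\chi v,\chi^2v\in\sF_U$ by \eqref{e:w} and \eqref{e:tail}, and $\sE_\lambda(v,\chi^2v)\le\sE_\lambda(u,\chi^2v)=0$. Hence
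\begin{equation}\label{e:cacc}
\sE_\lambda(\chi v)\le\frac12\iint v(y)v(z)(\chi(y)-\chi(z))^2J(y,z)\,dy\,dz\le CL^2r^{d-\alpha}\mu(u>k,\ \chi\ne0).
\end{equation}
Put $B_j=B(x,(\frac12+2^{-j-2})r)$, $k_j=\eps(1-2^{-j-1})$ and $M_j=\mu(B_j\cap\{u>k_j\})$. Use \eqref{e:cacc} with $k=k_j$ and a cutoff between $B_{j+1}$ and $B_j$. Together with Lemma \ref{l:sob}(i), this gives
\[
\eps^24^{-j}M_{j+1}^{2/b}\le C4^jM_j.
\]
Therefore $M_j\to0$ if $M_0$ is smaller than a constant depending on $\eps$.

With $k=0$, \eqref{e:cacc} gives $\lambda\int_{B_0\cap D}u^2\le Cr^{d-\alpha}$. By (D2) and H\"older's inequality, $M_0\le C(\eps^2\lambda r^\alpha)^{-(1-\beta/\gamma)}$. So for $\lambda=1/(c_\eps r^\alpha)$ with $c_\eps$ small, $u\le\eps$ a.e.\ on $B_D(x,r/2)$, and hence $u(x)\le\eps$. Letting $K\uparrow D\setminus U$, we bound the probability in (ii) by $e\eps$, which suffices.

(iii) By monotonicity we may assume $r\le\delta(x)/2$. The probability that $X$ is killed inside $U$ before time $t$ is at most $t\sup_U\kappa\le Ctr^{-\alpha}$. With (ii) this gives $\P_x(\tau_U>cr^\alpha)\ge1/2$.
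\end{proof}

\section{Carleson's estimate and the box method}\label{s:box}

\begin{lemma}\label{l:class}
Let $f\ge0$ satisfy $f=\E_\cdot f(X_{\tau_W})$ for all open $W\Subset B_D(x_0,r)$, and let $f$ vanish continuously on $\partial D\cap B(x_0,r)$. Then $f\in\sH(x_0,r)$.
\end{lemma}
\begin{proof}
Let $U=B_D(x_0,s)$ with $s<r$, and $U_k=U\cap\{\delta>1/k\}$. For $x\in U_k$,
\[
0\le f(x)-\E_x[f(X_{\tau_U});\tau_{U_k}=\tau_U]\le\sup_{U\setminus U_k}f,
\]
and the supremum tends to $0$. On $\{X_{\tau_U}\in D\}$ the path up to $\tau_U$ is relatively compact in $D$, so $\tau_{U_k}=\tau_U$ for large $k$. Conclude by monotone convergence.
\end{proof}

\begin{prop}\label{p:carl}
Let $\vartheta\in(0,1)$, $x_0\in\overline D$, $r\le1$ and $f\in\sH(x_0,r)$. Let $z\in B_D(x_0,3r/4)$ satisfy $\delta(z)\ge\vartheta r$. With $C$ depending on $\vartheta$, for $z'\in B_D(x_0,r)$ and $s\le r$,
\begin{gather}
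\int_{D\setminus B(z',s)}f(y)J(z',y)\,dy\le C(r/s)^{d+\alpha}r^{-\alpha}w_r(z')f(z),\label{e:ftail}\\
\sup_{B_D(x_0,3r/4)}f\le Cf(z).\label{e:carl}
\end{gather}
\end{prop}
\begin{proof}
Put $\rho=\theta\vartheta r/10$. For $z_1\in B(z,6\rho)$, apply \eqref{e:LS} to $B(z_1,\rho)$. By \eqref{e:comp} and Proposition \ref{p:exit}(iii),
\begin{equation}\label{e:low}
f(z_1)\ge c\rho^\alpha\int_{D\setminus B(z_1,2\rho)}f(y)J(z_1,y)\,dy.
\end{equation}
For $4\rho<|z_1-z|<6\rho$ this gives $f(z_1)\ge c\rho^{-d}\int_{B(z,2\rho)}f$. Inserting this in \eqref{e:low} at $z$, we obtain
\begin{equation}\label{e:L1}
\int_{B_D(x_0,r)}f\le Cr^df(z).
\end{equation}
The part of the integral in \eqref{e:ftail} outside $B(z,2\rho)$ is bounded by means of \eqref{e:comp} and \eqref{e:low}. On the remaining part, $J(z',y)\le Cs^{-d-\alpha}w_r(z')$ and \eqref{e:L1} applies. This proves \eqref{e:ftail}.

For \eqref{e:carl}, suppose first that $f$ is bounded. Put $r_j=(\frac78-2^{-j-3})r$ and $M_j=\sup_{B_D(x_0,r_j)}f$. For $x\in B_D(x_0,r_j)$ let $s=\theta2^{-j-1}r$, $\sigma=\tau(x,s)$ and $t=c_\eps s^\alpha$. We split $f(x)=\E_xf(X_{t\wedge\sigma})$ into three parts.
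\begin{itemize}
\item The event $\{t<\sigma\}$ contributes at most $Ct^{-d/\alpha}r^df(z)$, by \eqref{e:nash} and \eqref{e:L1}.
\item The event $\{\sigma\le t,\ X_\sigma\in B_D(x,2s)\}$ contributes at most $\eps M_{j+1}$, by Proposition \ref{p:exit}(ii).
\item Jumps out of $B(x,2s)$ contribute at most $C(r/s)^{d+\alpha}f(z)$, by \eqref{e:ftail} and Proposition \ref{p:exit}(i).
\end{itemize}
Thus $M_j\le\eps M_{j+1}+C_\eps2^{j(d+\alpha)}f(z)$. Iterating with $\eps=2^{-d-\alpha-1}$ gives \eqref{e:carl}.

This argument uses the mean value property only inside $B_D(x_0,7r/8)$. So it applies to the bounded functions $\E_\cdot(f\wedge n)(X_{\tau(x_0,15r/16)})$, which increase to $f$.
\end{proof}

In particular, $f$ has comparable values at all points $z$ allowed in Proposition \ref{p:carl}. We refer to this as the Harnack inequality.

\begin{prop}\label{p:box}
For $x\in D$ and $r\le\theta$, we have $\P_x(X_{\tau(x,r)}\in D)\le K\Theta(x,r)$, where $K$ does not depend on $x$, $r$ or $\kappa$.
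\end{prop}
\begin{proof}
Let $U=B_D(x,r)$ and
\[
\phi(y)=\P_y(X_{\tau_U}\in D)-Kr^{-\alpha}G_Uw_r(y),\qquad r_j=(\tfrac12+2^{-j-1})r.
\]
We show by induction that, for large $K$, $\phi\le8^{-j}$ on $B_D(x,r_j)$. This gives $\phi(x)\le0$, which is the assertion.

The case $j=0$ is clear. If the claim holds up to $j$, then
\[
\phi\le8^{-j}\1_D+\sum_{i=1}^j8^{1-i}\1_{D\setminus B(x,r_i)}.
\]
Take $y\in B_D(x,r_{j+1})$, and put $\sigma=\tau(y,2^{-j-3}r)$ and $I=r^{-\alpha}\E_y\int_0^\sigma w_r(X_t)\,dt$. By the strong Markov property, $\phi(y)=\E_y\phi(X_\sigma)-KI$. By Proposition \ref{p:exit}(ii) and Markov's inequality, $\P_y(X_\sigma\in D)\le\frac18+C2^{j\alpha}I$. For $i\le j$, the set $D\setminus B(x,r_i)$ is at distance at least $2^{-i-3}r$ from $B(y,2^{-j-3}r)$. So \eqref{e:tail} and \eqref{e:LS} give $\P_y(X_\sigma\in D\setminus B(x,r_i))\le C2^{i\alpha}I$. Altogether,
\[
\phi(y)\le8^{-j-1}+\Big(C\sum_{i\ge0}8^{-i}2^{i\alpha}-K\Big)I,
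\]
which is at most $8^{-j-1}$ when $K$ is large.
\end{proof}

\begin{cor}\label{c:two}
Let $x_0\in\overline D$, $r\le1$, $f\in\sH(x_0,r)$ and $A=A_{r/2}(x_0)$. Then
\[
cf(A)\,m(x,\theta r/4)\le f(x)\le Cf(A)\,\Theta(x,\theta r/4),\qquad x\in B_D(x_0,r/2).
\]
\end{cor}
\begin{proof}
Write $f(x)=\E_xf(X_{\tau(x,\theta r/4)})$. The lower bound follows from \eqref{e:lift}, since $f\asymp f(A)$ on $S_{r/4}(x)$. For the upper bound, use \eqref{e:carl} and Proposition \ref{p:box} for exits into $B(x,\theta r/2)$, and \eqref{e:ftail} for the other exits.
\end{proof}

\section{The boundary Harnack principle}\label{s:bhp}

This section contains the proof of Theorem \ref{t:1}.

\subsection{Sufficiency}
Assume $p_*<\alpha-\ub$. Fix $q>p_*$ and $\ub<\beta<\beta'<\gamma$ such that $\eps_0:=\alpha-\beta-q>0$. We first claim that
\begin{equation}\label{e:dbl}
m(x,s)\le C(r/s)^q\,m(x,r),\qquad s\le r\le\theta.
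\end{equation}
For $s\ge\theta r/2$ this follows from monotonicity. Otherwise, each $y\in S_{s/\theta}(x)$ satisfies $\E_y\tau(x,r)\ge\E_y\tau(y,r/2)\ge cs^qr^{\alpha-q}$. So \eqref{e:dbl} follows from \eqref{e:lift} and the strong Markov property.

Let $\rho,\xi\in(0,1)$, $U=B_D(x,r)$ and $\wt w=w_r\1_{\{\delta<\xi r\}}$. Then
\[
w_r\le\xi^{-\beta}+\wt w,\qquad\wt w\le\rho^{-\beta}w_{\rho r},\qquad\wt w\le\xi^{\beta'-\beta}(1\vee r/\delta)^{\beta'}.
\]
Proposition \ref{p:exit}(i), with $\beta'$ in place of $\beta$, gives $G_U\wt w\le C\xi^{\beta'-\beta}r^\alpha$. Split the time integral defining $G_U\wt w(x)$ at $\tau(x,\rho r)$ and apply Proposition \ref{p:box}. This yields
\[
\Theta(x,r)\le\xi^{-\beta}m(x,r)+\big(\rho^{\alpha-\beta}+C\xi^{\beta'-\beta}\big)\Theta(x,\rho r).
\]
Choose $\rho$ with $2\rho^{\eps_0}<1$, and then $\xi$ so that the bracket is at most $2\rho^{\alpha-\beta}$. Since $\Theta$ is bounded, iteration and \eqref{e:dbl} give
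\begin{equation}\label{e:Tm}
\Theta(x,r)\le C\sum_{n\ge0}(2\rho^{\alpha-\beta})^nm(x,\rho^nr)\le Cm(x,r).
\end{equation}
By Corollary \ref{c:two}, every $f\in\sH(x_0,r)$ now satisfies
\begin{equation}\label{e:fact}
f(x)\asymp f(A_{r/2}(x_0))\,m(x,\theta r/4),\qquad x\in B_D(x_0,r/2).
\end{equation}
So the BHP holds, and it does so for balls with any center $x_0\in\overline D$.

\subsection{H\"older continuity of quotients}
We keep the assumption $p_*<\alpha-\ub$. Let $g\in\sH(x_0,t)$, $s\le\theta t/12$ and $x\in B_D(x_0,s)$. By \eqref{e:ftail}, \eqref{e:Tm}, \eqref{e:dbl} and \eqref{e:fact},
\begin{equation}\label{e:far}
\E_x\big[(g\1_{B(x_0,t)^c})(X_{\tau(x_0,2s)})\big]\le C(s/t)^{\alpha-\beta}g(A_{t/2}(x_0))\Theta(x,3s)\le C(s/t)^{\eps_0}g(x).
\end{equation}

Let $f,g\in\sH(x_0,r)$ be normalized to equal $1$ at $A_{r/2}(x_0)$. For $\rho\le\theta/12$, put $r_k=\rho^kr/2$ and $B_k=B_D(x_0,r_k)$. Let $l_k$ and $O_k$ be the infimum and the oscillation of $f/g$ on $B_k$. By \eqref{e:fact}, $f\asymp g$ on $B_0$. Fix $k$ and set
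\[
u_1=f-l_kg,\qquad u_2=O_kg-u_1,\qquad v_i=\E_\cdot\big[(u_i\1_{B_k})(X_{\tau(x_0,2r_{k+1})})\big]\in\sH(x_0,2r_{k+1}).
\]
We have $|u_i|\le O_jg$ on $B_j$ for $j\le k$, and $|u_i|\le f+Cg$ on $D$. So \eqref{e:far} gives, on $B_{k+1}$,
\[
|u_i-v_i|\le C\Sigma_k\,g,\qquad\Sigma_k:=\rho^{\eps_0(k+1)}+\sum_{j<k}\rho^{\eps_0(k-j)}O_j.
\]
For small $\rho$ it also gives $v_1+v_2\ge O_kg/2$ on $B_{k+1}$. By the BHP, one of the $v_i$ is at least $c_1O_kg$ on all of $B_{k+1}$, where $c_1\in(0,1)$ does not depend on $\rho$. Hence
\[
O_{k+1}\le(1-c_1)O_k+C\Sigma_k.
\]
For small $\rho$, induction yields $O_k\le C(1-c_1/2)^k$. This proves \eqref{e:holder} when $x=x_0$ is the center of the ball. Applying it to $B_D(x,r/2)$, and using the BHP when $|x-y|\ge r/4$, we get \eqref{e:holder} in general and for any center in $\overline D$.

\subsection{Necessity}\label{ss:nec}
Fix $Q\in\partial D$ and put $r_k=\theta^k$, $S_k=S_{r_k}(Q)$ and $S'_k=S'_{r_k}(Q)$. The balls $S'_k$ are pairwise disjoint. For $0\le i<k$ define
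\[
f_{i,k}=\P_\cdot(X_{\tau(Q,r_k)}\in S_i)\in\sH(Q,r_k).
\]
By \eqref{e:LS} and {\bf (A)},
\begin{equation}\label{e:fik}
f_{i,k}(x)\asymp r_i^{-\alpha}\E_x\int_0^{\tau(Q,r_k)}\Phi(r_i/\delta(X_t))\,dt,\qquad x\in B_D(Q,r_k).
\end{equation}
So Proposition \ref{p:exit} gives
\begin{equation}\label{e:fikA}
f_{i,k}\asymp(r_k/r_i)^\alpha\Phi(r_i/r_k)\quad\text{on }S_{k+1}.
\end{equation}
After reaching $S_l$, the process stays in $S_l'$ for an expected time at least $cr_l^\alpha$. Thus
\begin{equation}\label{e:occ}
\E_x\int_0^{\tau(Q,r_k)}\1_{S'_l}(X_t)\,dt\ge cr_l^\alpha f_{l,l+1}(x),\qquad l\ge k\ge1,\quad x\in B_D(Q,r_{l+1}).
\end{equation}

Now assume the BHP; it will be used only for the functions $f_{i,k}$. Put $h=f_{0,1}$ and $H_k=h(A_{r_{k+1}}(Q))$ for $k\ge1$. The Harnack inequality gives $H_k\asymp H_{k+1}$. By the BHP and \eqref{e:fikA},
\begin{equation}\label{e:fh}
f_{i,k}(x)\asymp(r_k/r_i)^\alpha\Phi(r_i/r_k)\,h(x)/H_k,\qquad x\in B_D(Q,r_k/2).
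\end{equation}
Insert \eqref{e:occ} in \eqref{e:fik}, apply \eqref{e:fh} to both sides, divide by $h(x)$ and let $x\to Q$. We obtain
\[
\sum_{l\ge k}u_l\le Cu_k\quad(k>i),\qquad\text{where }u_l=r_l^\alpha\Phi(r_i/r_l)/H_l,
\]
with $C$ independent of $i$, $k$ and $Q$. The tails of this series therefore decay geometrically. So for some $\eps\in(0,\alpha-\ub)$ we have $u_{k+n}\le C\theta^{2\eps n}u_k$. Writing $j=k-i$, this reads
\begin{equation}\label{e:H}
\frac{H_{k+n}}{H_k}\ge c_2\,\theta^{n(\alpha-2\eps)}\,\frac{\Phi(\theta^{-j-n})}{\Phi(\theta^{-j})},\qquad1\le j\le k,\quad n\ge1.
\end{equation}

For each $n$, the supremum over $j\ge1$ of the last quotient is at least $\theta^{-n\ub}$. Indeed, otherwise iteration would give upper scaling of $\Phi$ with an exponent smaller than $\ub$. Choose $n$ with $c_2\theta^{-\eps n}\ge2$, and then $j$ for which the quotient is at least $\frac12\theta^{-n\ub}$. With $q=\alpha-\ub-\eps$, \eqref{e:H} gives $H_{k+n}\ge\theta^{nq}H_k$ for all $k\ge j$. Since $H_k\asymp H_{k+1}$, it follows that
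\[
H_l\ge c(r_l/r_k)^qH_k,\qquad l\ge k\ge1,
\]
uniformly in $Q$.

Finally, let $r_{l+2}\le\delta(x)<r_{l+1}$ with $l>k\ge1$, and take for $Q$ a boundary point nearest to $x$. Then $h(x)\asymp H_l$ by the Harnack inequality. By \eqref{e:occ} and \eqref{e:fh},
\[
\E_x\tau(x,2r_k)\ge cr_k^\alpha f_{k,k+1}(x)\ge cr_k^\alpha H_l/H_k\ge c\,\delta(x)^qr_k^{\alpha-q}.
\]
Monotonicity in the radius and Proposition \ref{p:exit}(iii) cover the remaining pairs $(x,r)$. Hence $p_*\le q<\alpha-\ub$, and Theorem \ref{t:1} is proved.\qed

\section{The exit chain and the integral test}\label{s:chain}

For $y\in D$ put $B_y=B(y,(\delta(y)\wedge\theta)/4)$ and $\Pi u(y)=\E_yu(X_{\tau_{B_y}})$. By Proposition \ref{p:exit}, $\E_y\tau_{B_y}\asymp(\delta(y)\wedge\theta)^\alpha$. Let $\sigma_0=0$ and $Y_n=X_{\sigma_n}$, where $\sigma_{n+1}$ is the first exit time from $B_{Y_n}$ after $\sigma_n$. Then $(Y_n)$ is a Markov chain with transition operator $\Pi$.

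For an open set $U\subset B_D(x,\theta/2)$, let $N=\inf\{n:Y_n\notin U\}$. On $\{N=\infty\}$ we have $\sigma_\infty:=\lim\sigma_n\le\tau(x,\theta)<\infty$, so $Y_n$ converges in the one-point compactification of $D$. The limit is not in $D$, because $Y_{n+1}\notin B_{Y_n}$. Therefore
\begin{equation}\label{e:chain}
\delta(Y_n)\to0\ \text{ and }\ \sigma_\infty=\zeta\quad\text{on }\{N=\infty\}.
\end{equation}
In all cases $\tau_U\le\sigma_N$.

\begin{lemma}\label{l:super}
Let $0<q\le\alpha$, $r\le\theta/4$ and $c_0>0$. Suppose that for each $x$ with $\delta(x)<r$ there is a bounded $u\ge0$ with $u=\delta^q$ and $\Pi u\le(1-c_0)u$ on $B_D(x,r)$. Then $p_*\ge q$. Moreover, every $f\in\sH(Q,s)$ vanishes continuously on $\partial D\cap B(Q,s)$.
\end{lemma}
\begin{proof}
With $U=B_D(x,r)$ we have $c_0\E_x\sum_{n<N}u(Y_n)\le u(x)$. Hence
\[
\E_x\tau(x,r)\le C\E_x\sum_{n<N}\delta(Y_n)^\alpha\le C\delta(x)^q,
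\]
and so $p_*\ge q$. For $\beta'\in(\beta,\gamma)$, H\"older's inequality and Proposition \ref{p:exit}(i) give $\Theta\le Cm^{1-\beta/\beta'}$. The last claim follows from Corollary \ref{c:two}, applied to small balls centered on $\partial D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:1}]
Suppose that the integral diverges, so that $\sum_j\theta^{j\ub}\Phi(\theta^{-j})=\infty$. Let $\delta(x)\le r\le\theta$. For those $k\ge0$ with $r_k:=\theta^kr\ge\delta(x)$, put
\[
b_k=\inf\{\E_y\tau(x,r):y\in S_{r_k}(x)\}\ge cr_k^\alpha.
\]
Let $y\in S_{r_k}(x)$ and $1\le j\le k$. By \eqref{e:LS}, the process started at $y$ leaves $B(y,\theta r_k)$ by a jump into $S_{r_{k-j}}(x)$ with probability at least $c_1\theta^{j\alpha}\Phi(\theta^{-j})$. These target balls are disjoint, so
\[
b_k\ge c_1\sum_{j=1}^k\theta^{j\alpha}\Phi(\theta^{-j})\,b_{k-j}.
\]
Choose $n$, and then $q\in(0,\alpha-\ub)$, such that $c_1\sum_{j\le n}\theta^{j(\alpha-q)}\Phi(\theta^{-j})\ge1$. Induction on $k$ gives $b_k\ge cr^\alpha\theta^{kq}$. For the largest admissible $k$, \eqref{e:lift} gives $\E_x\tau(x,r)\ge cb_k$. Hence $p_*\le q$, and Theorem \ref{t:1} applies.

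Suppose now that the integral converges, and let $\kappa=M(\delta\wedge1)^{-\alpha}$. In this paragraph $C$ does not depend on $M$. Let $q=\alpha-\ub$, $\delta(x)<\theta/4$ and $u=\delta^q\1_{B(x,1/2)}$. Take $y\in B_D(x,\theta/4)$ and put $t=\delta(y)$. Since $\E_y\int_0^{\tau_{B_y}}\kappa(X_s)\,ds\le1$, we have $\E_y\tau_{B_y}\le Ct^\alpha/M$. By Proposition \ref{p:box}, $\P_y(X_{\tau_{B_y}}\in D)\le C/M$. If $z\in B_y$ and $|z-\xi|\asymp2^jt\le1$, then $\sB(z,\xi)\le C\Phi(2^j)w_{2^jt}(\xi)$. So \eqref{e:w} gives
\[
\int_{D\setminus B(y,t/2)}u(\xi)J(z,\xi)\,d\xi\le C\sum_{j\ge0}(2^jt)^{q-\alpha}\Phi(2^j)\le Ct^{q-\alpha}.
\]
Therefore $\Pi u(y)\le(C/M)u(y)$. For large $M$, Lemma \ref{l:super} and Theorem \ref{t:1} finish the proof.
\end{proof}

\section{Barriers}\label{s:bar}

From now on we assume (S1) or (S2). Put $h_q=(\delta\wedge1)^q$ on $D$ and $J_\bH(z,y)=\sB_\bH(z,y)|z-y|^{-d-\alpha}$. Fix $q_1\in((\alpha-1)_+,\alpha-\ub)$, and take $\beta$ so that $\eps_1:=\alpha-\beta-q_1>0$.

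\begin{prop}\label{p:step}
There are $t_0>0$ and a modulus $\varpi$ with the following property. Let $(\alpha-1)_+\le q\le q_1$ and $t=\delta(x)\le t_0$, and let $W$ be open with $x\in W\subset B_x$. Then, for some $\ell\asymp t^{-\alpha}\E_x\tau_W$,
\[
\big|\E_xh_q(X_{\tau_W})-h_q(x)-(\sC(q)-\kappa_0)\,\ell\,h_q(x)\big|\le\varpi(t)h_q(x).
\]
In case {\rm (S1)}, $\varpi$ is a multiple of a positive power. In case {\rm (S2)}, $\varpi$ is Dini if $\omega$ is.
\end{prop}

We use the coordinates at a boundary point $Q$ nearest to $x$, so that $x=(0,t)$. Put $B=B_x$ and $B^*=B(x,t/2)$. In case (S1) let $T$ be the identity and $a=a(x)$. In case (S2) let $T$ be the flattening map and $a=a(Q)$. In both cases $T$ is bi-Lipschitz and preserves Lebesgue measure. On $D_0=T^{-1}\bH$ define
\[
g_q(y)=(Ty)_d^q,\qquad J_0(z,y)=aJ_\bH(Tz,Ty).
\]
Summing \eqref{e:tail} over dyadic annuli gives, for $z\in B$, $0\le q\le q_1$ and $1/2\le L\le1/t$,
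\begin{equation}\label{e:htail}
\int_{D\setminus B(x,Lt)}h_q(y)J(z,y)\,dy+\int_{D_0\setminus B(x,Lt)}g_q(y)J_0(z,y)\,dy\le CL^{-\eps_1}t^{q-\alpha}.
\end{equation}
If $\omega$ is the modulus of $\nabla\Psi$, then comparison with a nearest boundary point shows that, for $y\in D$ near $Q$,
\begin{equation}\label{e:dist}
\delta(y)\le y_d-\Psi(\wt y)\le(1+\omega(2|y|))\delta(y).
\end{equation}

\begin{lemma}\label{l:err}
There is a modulus $\varpi$, of the type described in Proposition \ref{p:step}, such that for small $t$, $z\in B$ and $0\le q\le q_1$,
\begin{gather}
\sup_{B^*}|g_q-h_q|\le\varpi(t)t^q,\qquad|\kappa(z)-a\kappa_0g_{-\alpha}(z)|\le\varpi(t)t^{-\alpha},\label{e:E1}\\
\int_{B^*}|z-y|^{2+d+\alpha}|J(z,y)-J_0(z,y)|^2dy\le\varpi(t)^2t^{2-\alpha},\label{e:E2}\\
\Big|\int_{D\setminus B^*}h_q(y)J(z,y)\,dy-\int_{D_0\setminus B^*}g_q(y)J_0(z,y)\,dy\Big|\le\varpi(t)t^{q-\alpha}.\label{e:E3}
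\end{gather}
\end{lemma}
\begin{proof}
\emph{Case} (S2). In a fixed small ball about $Q$, the sets $D$ and $D_0$ coincide and
\[
|Tz-Ty|=\big(1+O(\omega(|z|+|y|))\big)|z-y|.
\]
Hence $|J-J_0|\le C\omega(|z|+|y|)J$ there. By \eqref{e:dist}, $|g_q-h_q|\le C\omega(2|y|)h_q$. This gives \eqref{e:E1} and \eqref{e:E2} with $C\omega(3t)$. For \eqref{e:E3}, apply \eqref{e:htail} on dyadic annuli inside that ball, and with $L\asymp1/t$ outside it. All three estimates then hold with
\[
\varpi(t)=C\sum_{j\ge0}2^{-j\eps_1}\omega(C2^jt)+Ct^{\eps_1}.
\]
If $\omega$ is Dini, then $\int_0^1\omega(C2^jt)\,dt/t\le C(1+j)$, so $\varpi$ is Dini.

\emph{Case} (S1). Let $L=t^{-\lambda}$, with $\lambda>0$ small, and put $G=\{|y|<Lt,\ y_d>t/L\}$. For small $t$ we have $B^*\cup\{2x\}\subset G\subset D\cap E^Q$. By \eqref{e:dist}, $|\delta(y)-y_d|\le C(Lt)^{1+\eta}$ on $B_D(Q,Lt)$. So $|\delta(y)/y_d-1|\le CL^3t^\eta$ on $G$.

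Apply (S1) to the pairs $(z,2x)$ and $(2x,z)$. Since $\sB$ and $\sB_\bH$ are symmetric, $|a(z)-a(2x)|\le Ct^{\eta_2}$ on $B^*$. Hence $|a(z)-a|\le Ct^{\eta_2}$ on $B^*$, and \eqref{e:E1} follows. We also get, with $n=2\eta_1+\eta_2$,
\begin{equation}\label{e:good}
|J-J_0|(z,y)\le CL^nt^{\eta_2}J_0(z,y),\qquad z\in B,\ y\in G,\ |z-y|\ge t/L.
\end{equation}
On $B^*\times B^*$ both $\sB$ and $\sB_\bH$ are bounded. Splitting at $|z-y|=t/L$, we bound the left side of \eqref{e:E2} by $Ct^{2-\alpha}(L^{\alpha-2}+L^{2n}t^{2\eta_2})$.

In \eqref{e:E3}, the set $G\setminus B^*$ contributes at most $C(L^nt^{\eta_2}+L^3t^\eta)t^{q-\alpha}$, by \eqref{e:good} and \eqref{e:htail}. The set $\{|y|\ge Lt\}$ contributes at most $CL^{-\eps_1}t^{q-\alpha}$. On the remaining part of $D$ we have $\delta(y)\le Ct/L$. If in addition $|y-z|\asymp2^jt$, then
\[
\sB(z,y)\le C2^{j\beta}L^{\beta-\gamma}(2^jt/\delta(y))^\gamma.
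\]
By (D2), this part contributes at most $CL^{\beta-\gamma}t^{q-\alpha}$. The remaining part of $\bH$ is handled in the same way. For small $\lambda$, each relative error is bounded by a positive power of $t$.
\end{proof}

We need two identities. First, \cite[Proposition 3.4]{CKSVa} states that, for $(\alpha-1)_+\le q<\alpha-\ub$,
\[
\lim_{\eps\to0}\int_{\bH\setminus B(z,\eps)}(y_d^q-z_d^q)J_\bH(z,y)\,dy=\sC(q)z_d^{q-\alpha}
\]
locally uniformly in $z\in\bH$. By symmetry and a change of variables,
\begin{equation}\label{e:model}
\frac12\iint_{D_0\times D_0}(g_q(z)-g_q(y))(v(z)-v(y))J_0\,dz\,dy=-a\sC(q)\int vg_{q-\alpha},\qquad v\in{\rm Lip}_c(D_0).
\end{equation}
Second, let $W\Subset D$ be an open set contained in a ball of radius $\theta$. Let $g\ge0$ be Lipschitz in a neighborhood $W'$ of $\overline W$, with $\int_{D\setminus W'}g(y)J(\cdot,y)\,dy$ bounded on $W$. Then
\begin{equation}\label{e:dyn}
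u:=\E_\cdot g(X_{\tau_W})-g\in\sF_W\qquad\text{and}\qquad\sE(u,v)=-\sE(g,v)\quad(v\in\sF_W),
\end{equation}
where $\sE(g,v)$ is given by the integral formula. To see this, split $g$ into a function in ${\rm Lip}_c(D)$ and a nonnegative function vanishing near $\overline W$. Use the projection theorem \cite[Theorem 4.3.2]{FOT} for the first and \eqref{e:LS} for the second.

\begin{proof}[Proof of Proposition \ref{p:step}]
Let $g=g_q$ on $B^*$ and $g=h_q$ on $D\setminus B^*$. Put
\[
u=\E_\cdot g(X_{\tau_W})-g-a(\sC(q)-\kappa_0)G_Wg_{q-\alpha}\in\sF_W.
\]
By \eqref{e:model} and \eqref{e:dyn}, for $v\in{\rm Lip}_c(W)$,
\[
-\sE(u,v)=\frac12\iint_{B^*\times B^*}(g(z)-g(y))(v(z)-v(y))(J-J_0)\,dz\,dy+\int ve .
\]
Here $|e|\le C\varpi(t)t^{q-\alpha}$ on $W$, by \eqref{e:E1} and by \eqref{e:E3} with the exponents $q$ and $0$. The identity extends to $v\in\sF_W$ by density.

The Lipschitz constant of $g$ on $B^*$ is at most $Ct^{q-1}$. The first integrand vanishes unless $v(z)\ne0$ or $v(y)\ne0$. So the Cauchy--Schwarz inequality, \eqref{e:E2} and $\|v\|_2^2\le Ct^\alpha\sE(v)$ give
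\[
|\sE(u,v)|\le C\varpi(t)t^{q-\alpha/2}\sE(v)^{1/2}|\{v\ne0\}|^{1/2}.
\]
Lemma \ref{l:sob}(ii) with $U=B$ yields $|u|\le C\varpi(t)t^q$ a.e. By fine continuity, this bound holds at $x$. By \eqref{e:E1}, replacing $g$ by $h_q$ costs at most $2\varpi(t)t^q$. The proposition follows with $\ell=at^{-q}G_Wg_{q-\alpha}(x)$, after multiplying $\varpi$ by a constant.
\end{proof}

\section{The threshold and the exact decay rate}\label{s:rate}

\begin{proof}[Proof of Theorem \ref{t:2}(i)]
Let $\kappa_0\ge\kappa_*$. Every $q\in((\alpha-1)_+,\alpha-\ub)$ satisfies $\sC(q)<\kappa_0$. By Proposition \ref{p:step}, $\Pi h_q\le(1-c)h_q$ near $\partial D$. Lemma \ref{l:super} gives $p_*\ge\alpha-\ub$, together with continuous vanishing. By Theorem \ref{t:1} the BHP fails.

Let $\kappa_0<\kappa_*$ and choose $q=q_1\in(p,\alpha-\ub)$. Now $\Pi h_q\ge(1+c)h_q$ near $\partial D$. For $\delta(x)\le r\le\theta/2$ and small $\rho>0$, put
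\[
\psi(y)=(1-|y-x|/r)_+^2,\qquad U=\{y\in D:\delta(y)<\rho^2(r-|y-x|)\}.
\]
If $y\in U$, then $\psi\ge(1-\rho)^2\psi(y)$ on $B(y,\delta(y)/\rho)$. By \eqref{e:htail} with $L=1/\rho$,
\[
\Pi(\psi h_q)(y)\ge(1-\rho)^2(1+c-C\rho^{\eps_1})(\psi h_q)(y)\ge(\psi h_q)(y),
\]
provided $\rho$ is small. We fix such a $\rho$. By \eqref{e:chain}, $\delta(x)^q\le\E_x[(\psi h_q)(Y_N);N<\infty]$.

On $B_D(x,r)\setminus U$ we have $\psi\le C(\delta/r)^2$ and $\delta\le2r$. Hence $\psi h_q\le Cr^{q-\alpha}\delta^\alpha$ there. If $Y_N\in B_D(x,r)$, the process stays in $B(x,2r)$ before $\sigma_{N+1}$, and $\sigma_{N+1}-\sigma_N$ has conditional mean at least $c\delta(Y_N)^\alpha$. Therefore
\[
\delta(x)^q\le Cr^{q-\alpha}\E_x\tau(x,2r).
\]
So $p_*\le q<\alpha-\ub$, and the BHP holds.
\end{proof}

\begin{lemma}\label{l:dini}
Under the assumptions of Theorem \ref{t:2}(ii) there is a modulus $\eps(\cdot)$ with the following property. For small $s$ and every open set $V\subset B_D(x,\theta/2)\cap\{\delta\le s\}$,
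\[
|\E_yh_p(X_{\tau_V})-h_p(y)|\le\eps(s)h_p(y),\qquad y\in V.
\]
In case {\rm (S1)}, $\eps(s)$ is bounded by a multiple of a positive power of $s$.
\end{lemma}
\begin{proof}
Fix $q_1>p$, and put $\varpi_j=\varpi(2^{-j})$ and $j_0=\lfloor\log_2(1/s)\rfloor$. Define
\[
g=\sum_{j\ge j_0}j(\varpi_j-\varpi_{j+1})h_{p+1/j}.
\]
Since $\varpi$ is Dini, summation by parts gives $0\le g\le\eps'h_p$, where
\[
\eps'=j_0\varpi_{j_0}+\sum_{j>j_0}\varpi_j\to0\qquad(s\to0).
\]
The integrand in \eqref{e:Cq} is convex in $q$, and its $q$-derivative is positive at $p$ because $p>(\alpha-1)/2$. Hence $\sC(p+1/j)-\kappa_0\ge c/j$. Let $2^{-k-1}<\delta(y)\le2^{-k}$ with $k\ge j_0$. Then $\delta(y)^{1/j}\ge1/4$ for $j\ge k$. For small $s$, Proposition \ref{p:step} gives, at $y$,
\begin{equation}\label{e:g}
\Pi g-g\ge\frac c4\sum_{j\ge k}(\varpi_j-\varpi_{j+1})h_p-\varpi(\delta)g\ge\frac c8\varpi(\delta)h_p.
\end{equation}

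Run the chain with $U=V$ and put $e_n=\E_y\sum_{k<N\wedge n}(\varpi(\delta)h_p)(Y_k)$. We have $|\Pi h_p-h_p|\le\varpi(\delta)h_p$ on $V$. Together with \eqref{e:g}, this gives
\[
e_n\le C\E_yg(Y_{N\wedge n})\le C\eps'\E_yh_p(Y_{N\wedge n})\le C\eps'(h_p(y)+e_n).
\]
So $e_n\le C\eps'h_p(y)$ for small $s$.

Now apply Proposition \ref{p:step} with $q=p$ and $W=B_{Y_k}\cap V$ on the event $\{\sigma_k<\tau_V\}\subset\{k<N\}$. Summing over $k<n$, we get
\[
|\E_yh_p(X_{\sigma_n\wedge\tau_V})-h_p(y)|\le e_n.
\]
By \eqref{e:chain} and $p>0$, $h_p(X_{\sigma_n\wedge\tau_V})\to h_p(X_{\tau_V})$. Bounded convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(ii)]
By (i), \eqref{e:holder} and \eqref{e:fact} hold for all centers in $\overline D$. Let $f\in\sH(Q,r)$, $A=A_{r/2}(Q)$ and $x\in B_D(Q,r/2)$. Put $\rho=c_1r$, where $c_1$ is a small constant.

If $\delta(x)\ge\rho$, then $f(x)\asymp f(A)$ by the Harnack inequality. Otherwise, $g=\E_\cdot h_p(X_{\tau(x,\rho)})$ belongs to $\sH(x,\rho)$, and $g\asymp\delta^p$ on $B_D(x,\rho)$ by Lemma \ref{l:dini}. Compare $f/g$ at $x$ and at $A_{\rho/2}(x)$, where $f\asymp f(A)$. In both cases we find
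\[
f(x)\asymp f(A)(\delta(x)/r)^p.
\]

It remains to prove \eqref{e:rate} when $s=|x-y|/r$ is small. Let $V=B_D(x,s^{1/2}r)$. If $\delta(x)\le s^{1/4}r$, take $g=\E_\cdot h_p(X_{\tau_V})$. Then $g/\delta^p=1+O(\eps(2s^{1/4}))$ on $V$. Otherwise take $g=\delta(x)^p\,\P_\cdot(X_{\tau_V}\in D)$. In this case the probability of being killed in $V$ is at most $\sup_V\kappa\cdot\sup_z\E_z\tau_V\le Cs^{\alpha/4}$. So $g/\delta^p=1+O(s^{1/4}+s^{\alpha/4})$ on $V$.

In both cases, \eqref{e:holder} on $V$ shows that the values of $f/g$ at $x$ and $y$ differ by a factor $1+O(s^{\lambda/2})$. This proves \eqref{e:rate}, with $\omega_*(s)=C(s^{\lambda/2}+s^{1/4}+s^{\alpha/4}+\eps(2s^{1/4}))$ for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(iii)]
Take $D=\bH$, $\sB=\sB_\bH$ and $\kappa(y)=(\kappa_0+\omega(y_d))y_d^{-\alpha}$. Then {\bf (A)}, {\bf (D)} and (S2) hold. By \eqref{e:model}, $g(y)=y_d^p$ satisfies $\sE(g,v)=\int v(y)\omega(y_d)y_d^{p-\alpha}dy$.

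We use the notation of Subsection \ref{ss:nec} with $Q=0$. Apply \eqref{e:dyn} along an exhaustion of $B_D(0,r_1)$, and then \eqref{e:occ}. For $x\in B_D(0,r_{n+1})$ this gives
\[
x_d^p\ge\E_x\int_0^{\tau(0,r_1)}\big(\omega(\delta)\delta^{p-\alpha}\big)(X_t)\,dt\ge c\sum_{l=1}^n\omega(r_{l+1})r_l^pf_{l,l+1}(x).
\]
Since $\omega>0$, the functions $f_{l,l+1}$ vanish continuously. Suppose that the estimate in (iii) held uniformly. Then \eqref{e:fikA} would give $f_{l,l+1}(x)\ge c(x_d/r_l)^p$ on $B_D(0,r_{l+1}/2)$. Hence $\sum_l\omega(\theta^l)<\infty$, which contradicts the choice of $\omega$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{The nonlocal Neumann problem}
Let $D$ be a bounded Lipschitz domain and $j(z,y)=|z-y|^{-d-\alpha}$. Up to a constant factor, the kernel of the Neumann problem is
\[
K_D(z,y)=j(z,y)+\int_{\overline D^c}\frac{j(z,\xi)j(\xi,y)}{k_D(\xi)}\,d\xi,\qquad k_D(\xi)=\int_Dj(\xi,y)\,dy;
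\]
see \cite{Ab}. It satisfies {\bf (A)} with $\Phi(t)=\log(e+t)$, as does $K_\bH$; see \cite[Proposition 2.1]{AFR} and \cite[Proposition 6.3]{CKSV25}. By Corollary \ref{c:1}, the BHP and \eqref{e:holder} hold in every bounded Lipschitz domain, for every $\alpha\in(0,2)$ and every potential $0\le\kappa\le C\delta^{-\alpha}$.

Now let $D$ be $C^{1,\omega}$ with $\omega$ bounded and Dini. We check (S2) with $J_\bH=K_\bH$ and $a=1$. For a Dini modulus $\omega$, the function
\[
\wt\omega(t)=\sum_{i\ge0}2^{-i\alpha}\omega(C2^it)+(t\wedge1)^\alpha
\]
is again a Dini modulus. Passing from $j(z,y)$ to $j(Tz,Ty)$ produces a relative error $O(\omega(|z|+|y|))$. For $\xi\in\overline D^c$ near $Q$ we have $k_D(\xi)\ge c|\xi|^{-\alpha}$. A dyadic decomposition of the integral therefore gives $k_\bH(T\xi)=(1+O(\wt\omega(|\xi|)))k_D(\xi)$.

Put $l=|z|+|y|$ and split the integrals defining $K_D(z,y)$ and $K_\bH(Tz,Ty)$. On $|\xi|\le2l$ the relative error is $O(\wt\omega(2l))$. An annulus $|\xi|\asymp2^il$ near $Q$ contributes $O(2^{-i(d+\alpha)})K_D(z,y)$, with relative error $O(\wt\omega(C2^il))$. Points $\xi$ outside a fixed ball contribute $O(1)=O(l^{d+\alpha})K_D(z,y)$. So, after decreasing $\widehat R$, (S2) holds with a Dini modulus for $\kappa=\kappa_0\delta^{-\alpha}$.

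Thus \eqref{e:rate} holds in bounded $C^{1,\rm Dini}$ domains for all $\kappa_0>0$. If $\alpha>1$, it also holds for $\kappa_0=0$, with $p=\alpha-1$.

\subsection{Further examples}
Let $D$ be bounded and $C^{1,\omega}$, and suppose that $\Phi$ is locally Lipschitz on $(0,\infty)$ with $t\Phi'(t)\le C\Phi(t)$. Let $b$ be symmetric, bounded between positive constants, and with modulus of continuity $\omega$. By \eqref{e:dist},
\[
\sB(z,y)=b(z,y)\Phi\Big(\frac{|z-y|^2}{\delta(z)\delta(y)}\Big),\qquad\kappa(z)=\kappa_0b(z,z)\delta(z)^{-\alpha}
\]
satisfy (S2) with modulus $C\omega(2t)$, after decreasing $\widehat R$. So Theorem \ref{t:2} applies for all admissible $\kappa_0$. Comparing it with Corollary \ref{c:1} shows that $\kappa_*<\infty$ exactly when $\int_1^\infty\Phi(t)t^{-1-\ub}dt<\infty$.

Finally, let $d\ge2$ and $\alpha\in(1,2)$. By \cite[Subsection 9.2]{CKSVa}, the path-censored stable process in a bounded $C^{1,\eta}$ set satisfies {\bf (A)} and (S1) with $\kappa_0=0$. For its harmonic functions $f\in\sH(Q,r)$, the quotient $f/\delta^{\alpha-1}$ is therefore H\"older continuous up to the boundary.

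\end{document}
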